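\documentclass[11pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\lip}{Lip}

\begin{document}

\title[Coarse non-embeddability into $L_1$]{Coarse non-embeddability into $L_1$\\ by a single separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note has two aims: (1) To give a short proof of M.I.~Ostrovskii's
theorem that a locally finite metric space with no coarse embedding into
$L_1$ satisfies expander-like inequalities. The proof consists of one
separation of convex sets and the pigeonhole principle. (2) To prove,
with no division into cases, his theorem on Lipschitz embeddings of
locally finite subsets of a Hilbert space.
\end{abstract}

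\maketitle

\section{Introduction}

\subsection{Basic definitions}

All vector spaces are real, $L_1=L_1(0,1)$, and
$\mathbb{N}=\{1,2,\dots\}$. Let $(M,d)$ be a metric space and let $X$ be a
Banach space.

\begin{definition}
We call $f:M\to X$ a {\it coarse embedding} if
\[
\rho_1(d(u,v))\le\|f(u)-f(v)\|\le\rho_2(d(u,v))\qquad(u,v\in M)
\]
for some $\rho_1,\rho_2:[0,\infty)\to[0,\infty)$ with
$\rho_1(r)\to\infty$ as $r\to\infty$. If both functions can be taken
linear, we call $f$ a {\it Lipschitz embedding}. We write $\lip(f)$ for
the Lipschitz constant of $f$.
\end{definition}

\begin{definition}
The space $M$ is {\it locally finite} if its bounded subsets are finite.
Such a space is countable.
\end{definition}

\begin{definition}
Let $V$ be the space of finitely supported functions $c:M\to\mathbb{R}$
with $\sum_u c(u)=0$. A {\it kernel of negative type} is a symmetric
function $k:M\times M\to\mathbb{R}$ which vanishes on the diagonal and
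satisfies
\[
\sum_{u,v}c(u)c(v)k(u,v)\le0\qquad(c\in V).
\]
\end{definition}

\subsection{Some history and motivation}

G.~Yu \cite{Yu00} proved the coarse Baum--Connes conjecture for spaces of
bounded geometry which embed coarsely into a Hilbert space.
M.~Gromov \cite{Gro00} noticed that expanders have no such embedding.
M.I.~Ostrovskii \cite{Ost09} and R.~Tessera \cite{Tes09} independently
found a converse: non-embeddability is always witnessed by inequalities
resembling those satisfied by expanders. G.~Arzhantseva and R.~Tessera
\cite{AT15} later showed that genuine expanders need not be present, even
in a weak sense. See \cite{LZZ26} for recent applications of the
inequalities.

Our main purpose is to simplify the proof of this converse,
\cite[Theorem~2.4]{Ost09}. This is done in Section~\ref{S:main}.
Section~\ref{S:LF} is an independent supplement with a short proof of
\cite[Theorem~4.3]{Ost09}. We do not discuss the result of that paper on
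coarse embeddings of the whole space $\ell_2$.

\section{Obstructions to coarse embeddability}\label{S:main}

\begin{theorem}[\cite{Ost09}]\label{T:main}
Suppose that a countable metric space $M$, for example a locally finite
one, has no coarse embedding into $L_1$. Then there is $D<\infty$ with the
following property. For every $n\in\mathbb{N}$ some probability measure
$\mu_n$ on a finite subset $B_n$ of
\[
E_n=\{(u,v)\in M\times M:\ d(u,v)\ge n\}
\]
satisfies
\begin{equation}\label{E:main}
\int_{B_n}\|f(u)-f(v)\|_{L_1}\,d\mu_n(u,v)\le D\lip(f)
\end{equation}
for all Lipschitz maps $f:M\to L_1$.
\end{theorem}

The proofs in \cite{Ost09} and \cite{Tes09} both have three stages.
\begin{itemize}
\item The constant is found by summing a series of maps or metrics.
\item For each $n$, a limit along an ultrafilter reduces the problem to a
finite subset of $M$. For $L_1$ this relies on the representation of
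ultrapowers of $L_1$ as $L_1$-spaces.
\item The measure is found by duality on that subset. M.I.~Ostrovskii
passes to $\ell_1^N$, takes a finite net of maps, and applies the minimax
theorem. R.~Tessera separates two cones and compares the positive and
negative parts of the separating vector.
\end{itemize}

We apply duality first, on all of $M\times M$ and for all scales at once.
The three stages then reduce to one. The separating functional is finitely
supported because it is continuous, it is positive because one of the two
sets is an orthant, and the pigeonhole principle selects the scale.

The ingredients have earlier sources. Obtaining such inequalities by
duality goes back to N.~Linial, E.~London, and Yu.~Rabinovich
\cite{LLR95}; see also \cite[Proposition~15.5.2]{Mat02}. Kernels of
negative type were applied to coarse embeddings in \cite{DGLY02} and
\cite{Now05}. A counting function like our $w$ is the lower bound for the
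series in \cite{Tes09}, and our pigeonhole step is the dual counterpart of
that series.

We need the textbook correspondence between $L_1$ and kernels of negative
type, which comes from I.J.~Schoenberg \cite{Sch38} (see
\cite[Chapter~8]{BL00}). We include the usual proof.

\begin{lemma}\label{L:neg}
{\rm (a)} For every $f:M\to L_1$, the kernel $\|f(u)-f(v)\|_{L_1}$ is of
negative type.

{\rm (b)} If $M$ is countable and $k$ is of negative type, then
$k(u,v)=\|g(u)-g(v)\|_{L_1}^2$ for some $g:M\to L_1$.
\end{lemma}

\begin{proof}
(a) Let $h_u$ be the indicator of
$\{(s,t)\in(0,1)\times\mathbb{R}:\ t<f(u)(s)\}$. Then
$\|f(u)-f(v)\|_{L_1}=\iint(h_u-h_v)^2$, and for $c\in V$ we have,
pointwise,
\[
\sum_{u,v}c(u)c(v)(h_u-h_v)^2=-2\Big(\sum_u c(u)h_u\Big)^2\le0.
\]

(b) The form $\langle b,c\rangle=-\frac12\sum_{u,v}b(u)c(v)k(u,v)$ is
positive semidefinite on $V$. Factoring out null vectors and completing,
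we get a separable Hilbert space in which
$\|\delta_u-\delta_v\|^2=k(u,v)$. Send an orthonormal basis to independent
centered Gaussian variables of $L_1$-norm one. This defines a linear
isometry $J$ into $L_1$. Fix $O\in M$ and put
$g(u)=J(\delta_u-\delta_O)$.
\end{proof}

We also use the separation theorem \cite[Theorem~3.4(b)]{Rud91}: if $K$
and $W$ are disjoint nonempty convex subsets of a locally convex space,
with $K$ compact and $W$ closed, then $\max_K\ell<\inf_W\ell$ for some
continuous linear functional $\ell$. Our space is $\mathbb{R}^{M\times M}$
with the product topology. Its continuous linear functionals depend on
finitely many coordinates, so they are the finitely supported signed
measures on $M\times M$.

\begin{proof}[Proof of Theorem {\rm \ref{T:main}}]
Let $K$ be the set of kernels $k$ of negative type with $0\le k\le d$. It
is a closed convex subset of $\prod_{u,v}[0,d(u,v)]$, so it is compact,
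and $0\in K$. By Lemma~\ref{L:neg}(a), it suffices to find $D$ such that
every $E_n$ carries a finitely supported probability measure $\mu$ with
\begin{equation}\label{E:K}
\int k\,d\mu\le D\qquad\text{for all }k\in K.
\end{equation}

Suppose that there is no such $D$. For each $j\in\mathbb{N}$ choose $n_j$
such that $E_{n_j}$ carries no such measure for $D=2^j$. The sets $E_n$
decrease, so we may take $n_j\ge j$. Put
\[
w(u,v)=\#\{j:\ n_j\le d(u,v)\}.
\]
This number is finite and tends to infinity with $d(u,v)$. No $k\in K$
satisfies $k\ge w$, since Lemma~\ref{L:neg}(b) would then give
$g:M\to L_1$ with $w(u,v)\le\|g(u)-g(v)\|^2\le d(u,v)$, which is a coarse
embedding.

Thus $K$ is separated from the closed orthant
$W=\{h\in\mathbb{R}^{M\times M}:\ h\ge w\}$ by a finitely supported signed
measure $\nu$. As a functional, $\nu$ is bounded below on $W$, so
$\nu\ge0$. Since $0\in K$ and $w\in W$,
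\[
0\le S:=\max_{k\in K}\int k\,d\nu<\int w\,d\nu
=\sum_{j=1}^\infty\nu(E_{n_j}).
\]
Hence $\nu(E_{n_j})>2^{-j}S$ for some $j$. Let $\mu$ be the normalized
restriction of $\nu$ to $E_{n_j}$. Every $k\in K$ is nonnegative, so
\[
\int k\,d\mu\le\frac{S}{\nu(E_{n_j})}<2^j.
\]
This contradicts the choice of $n_j$.
\end{proof}

\begin{remark}
In \cite{Tes09} the maps need only be defined on a finite set. This
version follows from (\ref{E:K}). Fix $n$. For a finite $F\subset M$ with
$B_n\subset F\times F$, consider the functions $0\le k\le d$ on
$M\times M$ which are of negative type on $F\times F$ and satisfy
$\int k\,d\mu_n\ge D+1$. They form a compact set which decreases as $F$
grows. The intersection of these sets is empty, so the set is empty for
some $F$. Extending kernels by zero, we get (\ref{E:main}), with constant
$D+1$, for all Lipschitz maps $f:F\to L_1$.
\end{remark}

\begin{remark}
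Countability was used only to place a Hilbert space inside $L_1$, and the
bound $d$ in the definition of $K$ can be replaced by $\rho(d)^2$ for any
function $\rho:[0,\infty)\to[0,\infty)$. Squared Hilbert distances are of
negative type, by the identity in the proof of Lemma~\ref{L:neg}(a). So
the same proof applies to an arbitrary metric space which embeds coarsely
into no Hilbert space. It gives $D$ and $\mu_n$, depending on $\rho$, such
that $\int\|g(u)-g(v)\|^2\,d\mu_n\le D$ for all Hilbert-valued $g$ with
$\|g(u)-g(v)\|\le\rho(d(u,v))$. These are R.~Tessera's inequalities.
\end{remark}

\section{Lipschitz embeddings of locally finite sets}\label{S:LF}

\begin{theorem}[\cite{Ost09}]\label{T:LF}
Every locally finite subset $M$ of a Hilbert space has a Lipschitz
embedding into every infinite dimensional Banach space $X$.
\end{theorem}

As in \cite{Ost09}, we glue linear maps in the manner of F.~Baudier and
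G.~Lancien \cite{BL08}. The maps come from Dvoretzky's theorem
\cite{Dvo61}: a finite dimensional Hilbert space admits a linear map $T$
into any infinite dimensional Banach space with
$\|z\|\le\|Tz\|\le2\|z\|$. The idea of gluing at a slow logarithmic speed
is due to S.~Ostrovska and M.I.~Ostrovskii \cite{OO19}, and a splitting
like (\ref{E:split}) is used by F.~Catrina and M.I.~Ostrovskii
\cite{CO23}. Our only change is to use one path of operators for the whole
space, so that one estimate covers all pairs of points. We do not optimize
the distortion, which can be made arbitrarily close to $1$ by a longer
argument \cite{COO22}.

\begin{proof}
Put $\tau(x)=\frac1{40}\ln(1+\|x\|)$. For $j=0,1,\dots$ let $H_j$ be the
span of the finite set $\{x\in M:\ \tau(x)<j+1\}$.

We choose linear maps $T_j:H_j\to X$ with $\|z\|\le\|T_jz\|\le2\|z\|$
inductively, by Mazur's method. Given $T_j$, take finitely many norm-one
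functionals $x_i^*$ on $X$ such that $\max_i|x_i^*(e)|\ge\|e\|/2$ for all
$e\in T_jH_j$. Let $T_{j+1}$ take values in their common kernel. For
$e\in T_jH_j$ and $e'\in T_{j+1}H_{j+1}$ we get $\|e\|\le2\|e+e'\|$, and
therefore $\|e\|+\|e'\|\le5\|e+e'\|$.

For $t=j+s$ with $0\le s<1$, define $T_t=(1-s)T_j+sT_{j+1}$ on $H_j$. Then
\begin{equation}\label{E:Tt}
\tfrac15\|z\|\le\|T_tz\|\le2\|z\|\qquad(z\in H_j).
\end{equation}
For fixed $z\in H_j$, the path $t\mapsto T_tz$ is $4\|z\|$-Lipschitz on
$[j,\infty)$.

Set $\varphi(x)=T_{\tau(x)}x$ for $x\in M$. If $x,y\in M$ and
$\|y\|\le\|x\|$, then
\begin{equation}\label{E:split}
\varphi(x)-\varphi(y)=T_{\tau(x)}(x-y)+\big(T_{\tau(x)}y-T_{\tau(y)}y\big).
\end{equation}
The norm of the last bracket is at most
\[
\frac{\|y\|}{10}\,\ln\frac{1+\|x\|}{1+\|y\|}
\le\frac{\|y\|}{10}\cdot\frac{\|x\|-\|y\|}{1+\|y\|}
\le\frac{\|x-y\|}{10}.
\]
Together with (\ref{E:Tt}) this gives
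$\frac1{10}\|x-y\|\le\|\varphi(x)-\varphi(y)\|\le\frac{21}{10}\|x-y\|$.
\end{proof}

\begin{thebibliography}{DGLY02}

\bibitem[AT15]{AT15} G.~Arzhantseva, R.~Tessera, Relative expanders,
{\it Geom. Funct. Anal.} {\bf 25} (2015), 317--341.

\bibitem[BL08]{BL08} F.~Baudier, G.~Lancien, Embeddings of locally finite
metric spaces into Banach spaces, {\it Proc. Amer. Math. Soc.} {\bf 136}
(2008), 1029--1033.

\bibitem[BL00]{BL00} Y.~Benyamini, J.~Lindenstrauss, {\it Geometric
Nonlinear Functional Analysis}, Vol.~1, Amer. Math. Soc., 2000.

\bibitem[COO22]{COO22} F.~Catrina, S.~Ostrovska, M.I.~Ostrovskii,
Dvoretzky-type theorem for locally finite subsets of a Hilbert space,
arXiv:2203.00166.

\bibitem[CO23]{CO23} F.~Catrina, M.I.~Ostrovskii, Finite determination for
embeddings into Banach spaces: new proof, low distortion,
arXiv:2307.15143.

\bibitem[DGLY02]{DGLY02} A.N.~Dranishnikov, G.~Gong, V.~Lafforgue, G.~Yu,
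Uniform embeddings into Hilbert space and a question of Gromov,
{\it Canad. Math. Bull.} {\bf 45} (2002), 60--70.

\bibitem[Dvo61]{Dvo61} A.~Dvoretzky, Some results on convex bodies and
Banach spaces, in: {\it Proc. Internat. Sympos. Linear Spaces}, Jerusalem,
1961, 123--160.

\bibitem[Gro00]{Gro00} M.~Gromov, Spaces and questions, {\it Geom. Funct.
Anal.}, Special Volume (2000), Part~I, 118--161.

\bibitem[LZZ26]{LZZ26} K.~Li, J.~Zhang, J.~Zhu, Characterisations for
coarse embeddability via quasi-locality and Schur multipliers,
arXiv:2610.21632.

\bibitem[LLR95]{LLR95} N.~Linial, E.~London, Yu.~Rabinovich, The geometry
of graphs and some of its algorithmic applications, {\it Combinatorica}
{\bf 15} (1995), 215--245.

\bibitem[Mat02]{Mat02} J.~Matou\v{s}ek, {\it Lectures on Discrete
Geometry}, Springer, 2002.

\bibitem[Now05]{Now05} P.W.~Nowak, Coarse embeddings of metric spaces into
Banach spaces, {\it Proc. Amer. Math. Soc.} {\bf 133} (2005), 2589--2596.

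\bibitem[OO19]{OO19} S.~Ostrovska, M.I.~Ostrovskii, Distortion in the
finite determination result for embeddings of locally finite metric spaces
into Banach spaces, {\it Glasg. Math. J.} {\bf 61} (2019), 33--47.

\bibitem[Ost09]{Ost09} M.I.~Ostrovskii, Coarse embeddability into Banach
spaces, {\it Topology Proc.} {\bf 33} (2009), 163--183; arXiv:0802.3666.

\bibitem[Rud91]{Rud91} W.~Rudin, {\it Functional Analysis}, 2nd ed.,
McGraw-Hill, 1991.

\bibitem[Sch38]{Sch38} I.J.~Schoenberg, Metric spaces and positive
definite functions, {\it Trans. Amer. Math. Soc.} {\bf 44} (1938),
522--536.

\bibitem[Tes09]{Tes09} R.~Tessera, Coarse embeddings into a Hilbert space,
Haagerup property and Poincar\'e inequalities, {\it J. Topol. Anal.}
{\bf 1} (2009), 87--100; arXiv:0802.2541.

\bibitem[Yu00]{Yu00} G.~Yu, The coarse Baum--Connes conjecture for spaces
which admit a uniform embedding into Hilbert space, {\it Invent. Math.}
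{\bf 139} (2000), 201--240.

\end{thebibliography}

\end{document}
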